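\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\reg}{\operatorname{reg}}
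\newcommand{\mindex}{\operatorname{index}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\geucl}{g_{\mathrm{eucl}}}

\title[Degeneration of $7$-dimensional minimal hypersurfaces]{A short proof of Edelen's degeneration theorem for $7$-dimensional minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edelen proved that a $7$-dimensional minimal hypersurface of bounded area and index, lying near a stable cone, splits into boundedly many cone regions and smooth regions. He also proved that a sequence of such hypersurfaces can be parameterized, along a subsequence, by bi-Lipschitz maps with a uniform Lipschitz constant. We give a short proof of both statements, and of the resulting finiteness theorem in closed $8$-manifolds. Beyond standard elliptic and varifold theory we use only the Schoen--Simon compactness theorem and the \L ojasiewicz--Simon inequality.
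\end{abstract}

\maketitle

\section{Introduction}

This paper concerns sequences $M_i$ of embedded minimal hypersurfaces with bounded area and Morse index.

In dimensions $2$ to $6$ a subsequence converges smoothly, with multiplicity, away from finitely many points \cite{Sh}. The behavior at those points is described in \cite{CKM}, \cite{BS}. In dimension $7$ both the $M_i$ and their limit can have isolated singularities \cite{SS}, modeled on stable cones which have not been classified.

Edelen \cite{Ed} showed that the degeneration is nevertheless tame. Each $M_i$ is assembled from a bounded number of standard pieces, and along a subsequence all the $M_i$ are images of one another under controlled maps (Theorem \ref{thm:local} below). His decomposition is one of the tools in the generic regularity theorem of Li--Wang \cite{LW}, and it has the following consequence.

\begin{theorem}[\cite{Ed}]\label{thm:finite}
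In a closed $8$-manifold with a $C^3$ metric, the closed embedded minimal hypersurfaces of area at most $\Lambda$ and index at most $I$ have finitely many diffeomorphism types. If isolated singularities are allowed, their closures have finitely many bi-Lipschitz types.
\end{theorem}

Our aim is a shorter proof. The argument of \cite{Ed} has three substantial parts, and we replace each of them.

The first part shows that the model cone cannot drift across a long annulus on which the density is almost constant. In \cite{Ed} this is done by reworking the growth--decay analysis of Simon \cite{Si1}; see \cite{CLW} for a version in any codimension. Edelen--Spolaor--Velichkov \cite{ESV} treat almost-minimizing currents through a symmetric log-epiperimetric inequality, and \cite{FFS} treats planar cones by improvement of flatness. We follow instead the scheme used by Colding--Minicozzi \cite{CM} for mean curvature flow, which is to sum a discrete \L ojasiewicz inequality over dyadic scales. Here that inequality comes directly from the Jacobi equation for $x\cdot\nu$, and it is summed by one integration, with no case distinction on the sign of the energy. The metric errors are absorbed by adding a power of the radius to the energy, as in \cite{ESV}.

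The second part builds the decomposition. In \cite{Ed} this requires three notions of cone region, a recentering lemma, and a double induction with several cases. We blow up at an almost smallest ball which still carries both the full density and the full index. At every point of the blow-up one of the two quantities has dropped, so a single induction suffices. For the choice of a scale by density alone, in multiplicity one, see \cite{NS}. Localizing the index is standard \cite{Sh}, \cite{CKM}, \cite{So}.

The third part constructs the maps. In \cite{Ed} they are built from the approximate decomposition, so that adjacent pieces have slightly different centers, radii and cones, and a delicate gluing lemma is needed. We build them from the exact blow-up limits. Adjacent maps then move points along the same curves, and a convex combination glues them.

The statements, the definitions of the regions, and the overall plan of inducting over the discrete set of cone densities are Edelen's. So are two devices in Section \ref{sec:param}: factoring the map on a neck through a conical model, and interpolating along flow lines. No result of \cite{Ed} is used. We reprove his Theorems 1.2, 2.1 and 2.4 (in the arXiv numbering), and do not discuss his results on entire hypersurfaces or quadratic cones.

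\section{Main theorems}

Let $U$ be an open subset of a smooth $8$-manifold, with a $C^3$ metric $g$. We write $\cM_7(U,g)$ for the set of embedded $C^2$ hypersurfaces $M$ which are stationary in $(U,g)$ and for which $\overline M\setminus M$ is discrete in $U$. As in \cite{Ed} removable singularities are filled in, so that $\sing M=\overline M\setminus M$. The associated varifold is $[M]_g$. The number $\mindex(M,U)$ is the largest dimension of a space of compactly supported normal fields on $M\cap U$ on which the second variation of $g$-area is negative definite.

In $\R^8$, balls $B_r(a)$, annuli $A_{R,r}(a)=B_R(a)\setminus\overline{B_r(a)}$, norms, and the Hausdorff distance $d_H$ are Euclidean. We set $A_{R,0}(a)=B_R(a)\setminus\{a\}$ and omit the center when it is $0$. The density ratio of a varifold is $\theta_V(a,r)=\omega_7^{-1}r^{-7}\mu_V(B_r(a))$, its limit as $r\to0$ is $\theta_V(a)$, and $\theta_M$ means $\theta_{[M]_g}$. Let $\cC$ be the set of stable minimal hypercones in $\R^8$ which are smooth and embedded away from $0$, hyperplanes included. Let $\cC_\Lambda$ consist of those with $\theta_\bC(0)\le\Lambda$. Smooth models and cone decompositions are defined in Section \ref{sec:decomp}.

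\begin{theorem}[{\cite[Theorem 2.1]{Ed}}]\label{thm:local}
Let $\Lambda,I\ge0$ and $0<\sigma,\beta<\frac{1}{10^3(I+1)}$. There are $\delta>0$, $K\in\N$, and a finite set $\cS$ of $(\Lambda,\sigma,\beta)$-smooth models, depending only on $(\Lambda,I,\sigma,\beta)$, with the following property.

Let $\bC\in\cC_\Lambda$, let $g_i,g$ be $C^3$ metrics on $B_1$ with $g_i\to g$ in $C^2(B_1)$, and let $M_i\in\cM_7(B_1,g_i)$. Suppose that
\begin{equation}\label{eq:hyp}
\begin{gathered}
|g_i-\geucl|_{C^3(B_1)}\le\delta,\qquad d_H(M_i\cap B_1,\bC\cap B_1)\le\delta,\\
\haus^7_{g_i}(M_i)\le\Lambda,\qquad \mindex(M_i,B_1)\le I .
\end{gathered}
\end{equation}
Then, along a subsequence, there is an $r\in(1-200\sigma(I+1),1)$ such that every $M_i\cap B_r$ has a $(\Lambda,\beta,\cS,K)$-cone decomposition. Along a further subsequence there are bi-Lipschitz maps $\phi_i:B_r\to B_r$ and a constant $C$ such that:
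\begin{enumerate}
\item $\phi_i(\overline{M_1}\cap B_r)=\overline{M_i}\cap B_r$ and $\phi_i(\sing M_1\cap B_r)=\sing M_i\cap B_r\subset B_{(1-\sigma)r}$;
\item $\phi_i$ is a $C^2$ diffeomorphism from $B_r\setminus\sing M_1$ to $B_r\setminus\sing M_i$;
\item $\Lip(\phi_i)\le C$;
\item the $[M_i]_{g_i}$ converge in $B_1$ to a stationary integral varifold $V=\sum_jm_j[M'_j]_g$, with $m_j\in\N$ and $M'_j\in\cM_7(B_1,g)$, and the convergence is locally $C^2$ away from $\sing V$ and a set $\cI$ of at most $I$ points;
\item the $\phi_i$ converge in $C^\alpha(B_r)$, for every $\alpha<1$, to a Lipschitz map $\phi_\infty:B_r\to B_r$ with $\phi_\infty(\overline{M_1}\cap B_r)=\spt V\cap B_r$.
\end{enumerate}
\end{theorem}

\begin{remark}
The sum in (4) is finite on each $B_s$ with $s<1$. This is also how it must be read in \cite{Ed} (compare Lemma 4.2 there), since the hypotheses allow tiny flat discs of unbounded multiplicity to accumulate at $\del B_1$.
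\end{remark}

The next statement contains Theorem \ref{thm:finite}.

\begin{theorem}[{\cite[Theorem 2.4]{Ed}}]\label{thm:global}
Let $(N^8,g)$ be closed, with $g$ of class $C^3$. Let $\cG$ be a set of metrics which is bounded in $C^3$ and uniformly positive definite, for instance a small $C^3$ neighborhood of $g$. Let $\cF$ be any family of pairs $(M,g')$ with $g'\in\cG$, $M\in\cM_7(N,g')$, $\haus^7_{g'}(M)\le\Lambda$ and $\mindex(M,N)\le I$.

Then there are a constant $C$ and finitely many $(M_v,g_v)\in\cF$ such that each $(M,g')\in\cF$ satisfies
\[
\phi(\overline{M_v})=\overline M,\qquad \phi(\sing M_v)=\sing M,\qquad \Lip_g(\phi)\le C
\]
for some $v$ and some bi-Lipschitz $\phi:N\to N$ which is a $C^2$ diffeomorphism from $N\setminus\sing M_v$ to $N\setminus\sing M$.
\end{theorem}

Since $\cF$ is arbitrary, area-minimizing $M$ can be given area-minimizing models $M_v$.

\section{Outline of proof}

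Let $y$ be a point where $M_i\to V$ fails to converge smoothly. Two numbers measure the failure: the density $\Theta$ of $V$ at $y$, and the index $J$ which the $M_i$ have in small balls about $y$. Each can take only finitely many values.

Choose an almost smallest ball $B_{s_i}(a_i)$ near $y$ in which $M_i$ still has index $J$ and density ratio close to $\Theta$. Outside this ball $M_i$ is stable and its density ratio is pinched, so it looks like a cone at every intermediate scale. Theorem \ref{thm:neck} shows that the cone is always the same one. If we blow up at scale $s_i$, no point of the limit can carry both $\Theta$ and $J$, because a smaller ball would then have been available. This is Proposition \ref{prop:bubble}.

Both halves of Theorem \ref{thm:local} follow from that proposition by induction. For the decomposition, the successive limits are the smooth models and the necks are the cone regions. For the parameterization, we slide the sheets along transverse curves and contract each neck radially.

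\section{Preliminaries}

Throughout, $g_i\to g$ means that the metrics converge locally in $C^2$ and are locally bounded in $C^3$. Minimal graphs which are bounded in $C^2$ then have interior $C^{3,\alpha}$ bounds. We write $\II$ for the second fundamental form, and $c$ for constants independent of $i$.

We say $M_i\to V$ \emph{smoothly} in an open set if $\spt V$ is an embedded hypersurface there and, locally, $M_i$ consists for large $i$ of disjoint graphs converging to $\spt V$ in $C^3$. Their number is the multiplicity of $V$. Over a two-sided piece of $\spt V$ the graphs are ordered, hence globally defined. When working near a point $y$ we always use coordinates in which $g(y)=\geucl$.

Let $g_i\to g$, and let $M_i\in\cM_7(U,g_i)$ have locally bounded area. We use the following standard facts.

\begin{itemize}
\item[(F1)] \emph{Compactness and monotonicity} \cite{Al}, \cite{Si2}. Along a subsequence, $[M_i]_{g_i}$ converges to a stationary integral varifold $V$, and $\overline{M_i}\to\spt V$ in the local Hausdorff sense. Given $y$ and $\eps>0$, there is an $R>0$ such that for large $i$
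\[
\theta_{M_i}(a,s)\le(1+\eps)\theta_{M_i}(a,r)\qquad (a\in B_R(y),\ 0<s\le r\le R).
\]
If $g=\geucl$, then $\theta_V(a,\cdot)$ is nondecreasing, and is constant only if $V$ is a cone with vertex $a$.

\item[(F2)] \emph{Schoen--Simon} \cite[Theorems 1--3]{SS}. If $\mindex(M_i,U)=0$ for all $i$, then $\sing V$ is discrete, $\reg V$ is stable, and the convergence is smooth in $U\setminus\sing V$. (The two-sidedness assumed in \cite{SS} is automatic in small balls, because a ball with finitely many points removed is simply connected.)

\item[(F3)] The convergence is smooth near $y$ if $\theta_V(y)=1$, by Allard's theorem \cite{Al}. It is also smooth near $y$ if the $M_i$ are regular there with uniformly bounded $\II$, by Arzel\`a--Ascoli and the classical strong maximum principle.
\end{itemize}

\begin{definition}
Let $M_i\in\cM_7(U_i,g_i)$ have index at most $I$, where each compact subset of $U$ lies in $U_i$ for large $i$. We call $M_i\to V$ \emph{admissible in $U$} if $g_i\to g$, $[M_i]_{g_i}\to V$, and each $y\in U$ has an integer $J(y)$ with this property: for every sufficiently small neighborhood $U'$ of $y$, $\mindex(M_i,U')=J(y)$ for all large $i$. We then put
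\[
\cI=\{J\ge1\},\qquad Y=\cI\cup\sing V .
\]
\end{definition}

Passing to a subsequence does not change $J$ or $Y$. We use repeatedly that the index is monotone under inclusion and superadditive over disjoint open sets.

\begin{lemma}\label{lem:adm}
\begin{enumerate}
\item If $g_i\to g$, any sequence with locally bounded area and index at most $I$ has an admissible subsequence.
\item For an admissible sequence, $\cI$ has at most $I$ points, and the convergence is smooth near $y$ if and only if $y\notin Y$.
\item If moreover $a_i\to y$ and $0<r_i\to0$, then $(M_i-a_i)/r_i$, with the metrics $g_i(a_i+r_i\,\cdot)\to\geucl$, has a subsequence which is admissible in $\R^8$. Its limit $V'$ and index function $J'$ satisfy $\theta_{V'}(x,s)\le\theta_V(y)$ and $J'(x)\le J(y)$ for all $x$ and $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use (F1), and arrange by diagonalization that $\mindex(M_i,B)$ is eventually constant for each $B$ in a countable base of precompact open sets. Let $J(y)$ be the least of these constants over $B\ni y$.

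(2) The bound on $\cI$ is superadditivity. If $y\notin Y$, apply (F2) in a small ball. Conversely, if the convergence is smooth near $y$, then the sheets are stable in a small ball by the Poincar\'e inequality.

(3) By (F1), $\theta_{M_i}(a_i+r_ix,r_is)\le(1+\eps)\theta_{M_i}(a_i+r_ix,R)$ for small $R$ and large $i$. Let $i\to\infty$, then $R\to0$, then $\eps\to0$. This gives the area bounds needed for (1), and the bound on $\theta_{V'}$. The bound on $J'$ is monotonicity of the index.
\end{proof}

\section{Stable cones}

The link $\Sigma=\bC\cap\del B_1$ of a cone $\bC\in\cC$ is two-sided, and is connected by Frankel's theorem \cite{Fr}. Its area is $7\omega_7\theta_\bC(0)$. Fix a unit normal $\nu_\bC$. The \emph{conical graph} of a function $u$ on a subset of $\bC$ is
\[
G_\bC(u)=\Big\{\,|x|\,\frac{x+u(x)\nu_\bC(x)}{|x+u(x)\nu_\bC(x)|}\,\Big\}.
\]
We use the \L ojasiewicz--Simon inequality in the following form.

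\begin{theorem}[{\cite[Theorem 3]{Si1}}]\label{thm:LS}
Let $\Sigma\subset S^7$ be a closed embedded minimal hypersurface. There are $\gamma\in(0,1/2]$ and $c$ such that every normal graph $\Sigma'\subset S^7$ over $\Sigma$ of sufficiently small $C^3$ norm satisfies
\[
|\haus^6(\Sigma')-\haus^6(\Sigma)|^{1-\gamma}\le c\,\|H_{\Sigma'}\|_{L^2(\Sigma')},
\]
where $H_{\Sigma'}$ is the mean curvature of $\Sigma'$ in $S^7$.
\end{theorem}

Let $\cD=\{m\theta_\bC(0):m\in\N,\ \bC\in\cC\}$. Note that $1\in\cD$.

\begin{lemma}\label{lem:cones}
\begin{enumerate}
\item Suppose $g_i\to\geucl$ and $M_i\to W\ne0$ in $\R^8$, where $W$ is dilation invariant. If in each annulus $A_{k,1/k}$ the $M_i$ have index $0$ for large $i$, then $W=m[\bC]$ with $\bC\in\cC$, and the convergence is smooth away from $0$.
\item The set $\cD\cap[0,\Lambda]$ is finite for every $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
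(1) By (F2), $\sing W\setminus\{0\}$ is discrete in $\R^8\setminus\{0\}$. It is dilation invariant, hence empty. The link is connected, so the multiplicity is constant.

(2) Otherwise there are $\bC_k\in\cC_\Lambda$ with distinct densities. By (1) a subsequence converges smoothly away from $0$ to some $m[\bC]$. For large $k$ the link of $\bC_k$ then consists of $m$ small minimal graphs over the link $\Sigma$ of $\bC$. Each has the same area as $\Sigma$, by Theorem \ref{thm:LS}. So $\theta_{\bC_k}(0)=m\theta_\bC(0)$ for all large $k$, a contradiction.
\end{proof}

The next lemma is an elementary case of the maximum principle of Ilmanen \cite{Il}.

\begin{lemma}\label{lem:max}
For each $\bC\in\cC$ there is an $\eps_0>0$ with the following property. Let $g$ be a $C^3$ metric on $B_R$, and let $u_1\le u_2$ be functions on $\bC\cap A_{R,0}$ whose conical graphs are $g$-minimal. If
\[
\sum_{k=0}^2|x|^k|D^k(g-\geucl)|\le\eps_0,\qquad \sum_{k=0}^2|x|^{k-1}|\nabla^ku_j|\le\eps_0\quad(j=1,2),
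\]
then $u_1=u_2$.
\end{lemma}

\begin{proof}
Subtracting the two equations, we see that $w=u_2-u_1\ge0$ satisfies
\[
\Delta w+|\II_\bC|^2w=e_2\cdot\nabla^2w+e_1\cdot\nabla w+e_0w,\qquad |e_k|\le c\eps_0|x|^{k-2}.
\]
Hence $\cL w\le0$, where $\cL=\Delta-e_2\cdot\nabla^2-e_1\cdot\nabla-c\eps_0|x|^{-2}$. If $w\not\equiv0$, then $w>0$ by the strong maximum principle, so $w\ge\mu|x|^{1/2}$ on $\bC\cap\del B_{R/2}$ for some $\mu>0$.

On $\bC$ we have $\Delta|x|^p=p(p+5)|x|^{p-2}$. So for small $\eps_0$ both $|x|^{1/2}$ and $-|x|^{-1}$ are subsolutions of $\cL$. For any $\lambda>0$ the function $\mu|x|^{1/2}-\lambda|x|^{-1}$ is negative near $0$, so it lies below $w$ in $A_{R/2,0}$ by the maximum principle. Letting $\lambda\to0$ gives $w\ge\mu|x|^{1/2}$, which contradicts $w\le2\eps_0|x|$.
\end{proof}

\section{Cone regions}

We need only one kind of cone region, the one called a strong-cone region in \cite{Ed}.

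\begin{definition}
Let $0\le\rho<R\le\infty$. We say $V\llcorner A_{R,\rho}(a)$ is a \emph{$(\bC,m,\beta)$-cone region} if there are $C^2$ functions $u_1,\dots,u_m$ on $\bC\cap A_{R,\rho/8}$ such that $V=\sum_j[a+G_\bC(u_j)]_g$ in $A_{R,\rho/8}(a)$ and, for every $r\in[\rho,R]\cap(0,\infty)$,
\begin{equation}\label{eq:coneregion}
r^{-1}|u_j|+|\nabla u_j|+r|\nabla^2u_j|\le\beta\ \text{ on }\bC\cap A_{r,r/8},\qquad |\theta_V(a,r)-m\theta_\bC(0)|\le\beta .
\end{equation}
For a hypersurface $M$ we apply this to $V=[M]_g$.
\end{definition}

A concentric sub-annulus of a cone region is a cone region. The next theorem is a sequential counterpart of \cite[Theorem 6.3]{Ed}.

\begin{theorem}\label{thm:neck}
Let $M_i\to V$ be admissible, $y\in\spt V$, and $\Theta=\theta_V(y)$. Fix $\eta\in(0,1/4)$ with $\cD\cap[\Theta-2\eta,\Theta)=\emptyset$. Suppose that $R_0>0$, $a_i\to y$ and $0\le s_i\to0$ satisfy
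\begin{equation}\label{eq:pinch}
\mindex(M_i,A_{R_0,s_i}(a_i))=0,\qquad \theta_{M_i}(a_i,r)\ge\Theta-2\eta\quad\text{for }s_i<r<R_0 .
\end{equation}
Then, along a subsequence, there are $\bC\in\cC$ and $m\in\N$ with $m\theta_\bC(0)=\Theta$ such that the following holds. For each $\eps>0$ there are $R>0$ and $L\ge1$ for which $M_i\cap A_{R,Ls_i}(a_i)$ is a $(\bC,m,\eps)$-cone region for all large $i$.
\end{theorem}

\begin{proof}
Call a sequence of radii $r_i$, defined along any subsequence, \emph{intermediate} if $0<r_i\to0$ and $s_i/r_i\to0$.

\textbf{Step 1.} \emph{If $r_i$ is intermediate, a subsequence of $(M_i-a_i)/r_i$ converges, smoothly away from $0$, to some $m[\bC]$ with $m\theta_\bC(0)=\Theta$.}

Let $W$ be a subsequential limit. By \eqref{eq:pinch} and Lemma \ref{lem:adm}(3), its density ratios at $0$ lie in $[\Theta-2\eta,\Theta]$. By a diagonal argument, a tangent cone of $W$ at $0$ is also a limit along intermediate radii. So Lemma \ref{lem:cones}(1) gives $\theta_W(0)\in\cD$, and therefore $\theta_W(0)=\Theta$. Thus $\theta_W(0,\cdot)$ is constant and $W$ is a cone. Now apply Lemma \ref{lem:cones}(1) to $W$.

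\smallskip
In Steps 2--4 we take intermediate sequences $r_i\le R_i$ along which the rescalings converge, and show that the two limits agree. After affine changes of coordinates whose linear parts tend to the identity, we may assume that $a_i=0$ and $g_i(0)=\geucl$. This does not affect the limits. In these steps all geometric quantities are Euclidean, $\nu$ is a unit normal, $H=\Div\nu$ is the mean curvature, and $x=x^\top+x^\perp$ is the splitting into tangent and normal parts.

\textbf{Step 2.} \emph{A monotone quantity.}

Any choice of radii in $[r_i/4,4R_i]$ is intermediate. So Step 1, applied by contradiction, gives the following for large $i$ and all $r$ in this range. In $A_{4,1/4}$ the hypersurface $M_i/r$ is regular, with $|\II|+|\nabla\II|\le c$ and $|x^\perp|\le|x|/2$, and its slice by $\del B_1$ has area at most $c$. It is minimal for a metric within $cr$ of $\geucl$ in $C^3(B_4)$, and hence
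\begin{equation}\label{eq:H}
|H|+|\nabla H|\le cr\qquad\text{on }(M_i/r)\cap A_{4,1/4}.
\end{equation}
Before rescaling, this gives $|H|\le c$.

For $f\in C^1(S^7)$, extended homogeneously of degree $0$, set
\[
\Phi_f(r)=r^{-7}\int_{M_i\cap\del B_r}f\,|x^\top|\,d\haus^6 .
\]
Apply the divergence theorem on $M_i$ to the field $f|x|^{-7}x$. Since $Df\cdot x=0$, we get for $r<r'$
\begin{equation}\label{eq:flux}
\Phi_f(r')-\Phi_f(r)=\int_{M_i\cap A_{r',r}}\Big(\frac{7f|x^\perp|^2}{|x|^9}-\frac{Df\cdot x^\perp}{|x|^7}-\frac{fH\,x\cdot\nu}{|x|^7}\Big)d\haus^7 .
\end{equation}
Take $f=1$. The last term is at most $|x^\perp|^2|x|^{-9}+c|x|^{-5}$ in absolute value, and $\int_{M_i\cap A_{r',r}}|x|^{-5}\le c(r'^2-r^2)$ by the coarea formula. So for a large constant $c_0$ the function
\[
E(r)=\Phi_1(r)-7\omega_7\Theta+c_0r^2
\]
satisfies
\begin{equation}\label{eq:mono}
E(r')-E(r)\ge r'^2-r^2+\int_{M_i\cap A_{r',r}}\frac{|x^\perp|^2}{|x|^9}.
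\end{equation}
By Step 1 again, the supremum $e_i$ of $|E|$ over $[r_i/4,4R_i]$ tends to $0$. Put $d(r)=E(2r)-E(r/2)>0$.

\textbf{Step 3.} \emph{There are $\gamma\in(0,1/2]$ and $c$ such that, for large $i$,}
\begin{equation}\label{eq:loj}
|E(r)|^{1-\gamma}\le c\,d(r)^{1/2}\qquad\text{\emph{for all} }r\in[r_i,R_i].
\end{equation}

If not, there are $i_k\to\infty$ and radii $r=t_k\in[r_{i_k},R_{i_k}]$ with $|E(r)|^{1-1/k}>k\,d(r)^{1/2}$. By Step 1 we may assume that $M_{i_k}/t_k$ converges smoothly away from $0$ to a cone with link $\Sigma$ and multiplicity $l$, where $l\haus^6(\Sigma)=7\omega_7\Theta$. Write $E$ and $d$ for the values at $t_k$; both tend to $0$.

On each sheet of $M_{i_k}/t_k$ the function $w=x\cdot\nu$ satisfies the identity
\[
\Delta w+|\II|^2w=H+x\cdot\nabla H .
\]
By \eqref{eq:H} and \eqref{eq:mono}, the right side in $L^\infty$ and $w$ in $L^2$ are both at most $cd^{1/2}$ on $A_{2,1/2}$. Interior estimates give $|w|+|\nabla w|\le cd^{1/2}$ on the slices $\Sigma_1,\dots,\Sigma_l$ of the sheets by $\del B_1$.

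Along $\Sigma_j$ we have $\nu=wx+|x^\top|n$, where $n$ is a unit normal of $\Sigma_j$ in $S^7$. Let $e=x^\top/|x^\top|$. Then
\[
H=\Div_{\Sigma_j}\nu+e\cdot D_e\nu,\qquad \Div_{\Sigma_j}\nu=6w+|x^\top|H_{\Sigma_j},\qquad D_ew=|x^\top|\,e\cdot D_e\nu .
\]
Hence $|H_{\Sigma_j}|\le cd^{1/2}$, and Theorem \ref{thm:LS} gives $|\haus^6(\Sigma_j)-\haus^6(\Sigma)|^{1-\gamma}\le cd^{1/2}$ with $\gamma=\gamma(\Sigma)$. Finally,
\[
E=\sum_{j=1}^l\Big(\int_{\Sigma_j}\sqrt{1-w^2}-\haus^6(\Sigma)\Big)+c_0t_k^2 ,
\]
so $|E|\le cd^{1/(2-2\gamma)}+cd\le cd^{1/(2-2\gamma)}$. For large $k$ this contradicts the choice of $t_k$.

\textbf{Step 4.} \emph{The two limits agree.}

Let $r\in[r_i,R_i]$. The interval $[E(r/2),E(2r)]$ has length $d(r)$ and contains $E(r)$. By \eqref{eq:loj}, each of its points $z$ satisfies $|z|^{1-\gamma}\le c\,d(r)^{1/2}$. Therefore
\[
d(r)^{1/2}\le c\int_{E(r/2)}^{E(2r)}|z|^{\gamma-1}\,dz .
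\]
By Cauchy--Schwarz and \eqref{eq:mono}, $\int_{M_i\cap A_{2r,r/2}}|x^\perp||x|^{-8}\le c\,d(r)^{1/2}$. Sum over the radii $r=2^kr_i\le R_i$, $k\ge0$. Since $E$ is increasing, the intervals overlap at most twice, and so
\[
\int_{M_i\cap A_{R_i,r_i}}\frac{|x^\perp|}{|x|^8}\le c\int_{-e_i}^{e_i}|z|^{\gamma-1}dz\longrightarrow0 .
\]
The integrand in \eqref{eq:flux} is bounded by $c|f|_{C^1}|x^\perp||x|^{-8}$. Hence $\Phi_f(R_i)-\Phi_f(r_i)\to0$ for every $f$. Along radii where the rescalings converge to $m[\bC]$, the quantity $\Phi_f$ converges to $m\int_{\bC\cap\del B_1}f$. So the two limits are equal.

\textbf{Step 5.} \emph{Conclusion.}

Fix one intermediate sequence, such as $\sqrt{s_i}+1/i$, and pass to a subsequence along which its rescalings converge to some $m[\bC]$. By Steps 1 and 4, every intermediate sequence now has this limit, smoothly away from $0$.

Suppose the theorem fails for some $\eps$. Ordered graphs over overlapping annuli patch together, so the failure occurs at a single scale. That is, there are $i_k\to\infty$ and positive radii $r\in[ks_{i_k},1/k]$ at which \eqref{eq:coneregion} fails with $\beta=\eps$, or at which $M_{i_k}\cap A_{r,r/8}(a_{i_k})$ is not an $m$-sheeted graph over $a_{i_k}+\bC$. These radii are intermediate, a contradiction.
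\end{proof}

\section{Decomposition}\label{sec:decomp}

We first recall the definitions from \cite[Section 7]{Ed}.

\begin{definition}\label{def:model}
A \emph{$(\Lambda,\sigma,\beta)$-smooth model} consists of a stationary integral varifold $S$ in $(\R^8,\geucl)$ with $\theta_S(0,\infty)\le\Lambda$, cones $\bC,\bC_\alpha\in\cC_\Lambda$, and finitely many balls $B_{r_\alpha}(y_\alpha)$, called \emph{holes}. The balls $B_{2r_\alpha}(y_\alpha)$ must be disjoint and lie in $B_{1-3\sigma}$, and:
\begin{enumerate}
\item $S=\sum_jm_j[S_j]$ is a finite sum, where the $S_j$ are disjoint, smooth, relatively closed, embedded minimal hypersurfaces of $\R^8\setminus\{y_\alpha\}_\alpha$;
\item $S\llcorner A_{\infty,1}$ is a $(\bC,m,\beta)$-cone region, with $m\theta_\bC(0)\le\Lambda$;
\item each $\spt S\cap A_{2r_\alpha,0}(y_\alpha)$ lies in one $S_j$ and is a $(\bC_\alpha,1,\beta)$-cone region.
\end{enumerate}
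Let $\eps_S$ be the largest number, at most $1$ and at most every $r_\alpha$, with this property: $(x,v)\mapsto x+v$ embeds the normal vectors of length less than $2\eps_S$ over $\spt S\cap B_2\setminus\bigcup_\alpha B_{r_\alpha/8}(y_\alpha)$, with differential within $|v|/\eps_S$ of the identity. We use only that $\eps_S>0$.

We say $M\cap B_R(a)$ is an \emph{$(S,\beta)$-smooth region} if, in $B_1\setminus\bigcup_\alpha B_{r_\alpha/4}(y_\alpha)$, the hypersurface $(M-a)/R$ is a disjoint union of $m_j$ normal graphs over each $S_j$, of $C^2(S_j)$ norm at most $\beta\eps_S$.
\end{definition}

\begin{definition}
A \emph{$(\Lambda,\beta,\cS,K)$-cone decomposition} of $M\cap B_r$ is a family of at most $K$ regions of $M$, centered at points $a\in B_r$. Each is either an $(S,\beta)$-smooth region $B_R(a)$ with $S\in\cS$, or a $(\bC,m,\beta)$-cone region $A_{R,\rho}(a)$ with $R\ge2\rho$, $\bC\in\cC$ and $m\le\Lambda$. In both cases we call $B_R(a)$ an \emph{outer ball}. We require:
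\begin{enumerate}
\item $B_r$ is an outer ball;
\item for each smooth region $B_R(a)$ and each hole of its model, some outer ball $B_{R'}(a')$ satisfies $|a'-(a+Ry_\alpha)|\le\beta Rr_\alpha$ and $\frac12\le R'/(Rr_\alpha)\le1+\beta$;
\item for each cone region $A_{R,\rho}(a)$, either $\rho>0$ and $B_\rho(a)$ is an outer ball, or $\rho=0$ and $\theta_\bC(0)>1$.
\end{enumerate}
\end{definition}

For an admissible sequence define the \emph{rank} of $y\in\spt V$ to be the positive integer
\[
J(y)+\#\big(\cD\cap[0,\theta_V(y)]\big).
\]
The following proposition drives both of our inductions.

\begin{proposition}\label{prop:bubble}
Let $M_i\to V$ be admissible and $y\in Y$. Along a subsequence there are $a_i\to y$, $\bC\in\cC$ and $m\in\N$, with $m\theta_\bC(0)=\theta_V(y)$, such that the following holds. For each $\eps>0$ there are $R>0$ and $\rho_i\to0$ for which $M_i\cap A_{R,\rho_i}(a_i)$ is a $(\bC,m,\eps)$-cone region for large $i$, and either
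\begin{enumerate}
\item[(a)] $\rho_i=0$, $m=1$, $\theta_\bC(0)>1$, and $a_i\in\sing M_i$; or
\item[(b)] $\rho_i>0$, the sequence $(M_i-a_i)/\rho_i\to V'$ is admissible in $\R^8$, and every point of $\spt V'$ has smaller rank than $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Theta=\theta_V(y)$ and $J=J(y)$, and choose $\eta$ as in Theorem \ref{thm:neck}. By (F3), $\Theta>1$. Since $1\in\cD$, also $\Theta-2\eta>1$. Fix $R_0$ so small that, for large $i$, we have $\mindex(M_i,B_{2R_0}(y))=J$ and, by (F1),
\begin{equation}\label{eq:up}
\theta_{M_i}(a,s)\ge\Theta-\eta\ \Longrightarrow\ \theta_{M_i}(a,r)\ge\Theta-2\eta\qquad(a\in B_{R_0}(y),\ 0<s\le r\le R_0).
\end{equation}
Call a ball $B_s(a)$ \emph{full} for $M_i$ if
\[
\theta_{M_i}(a,s)\ge\Theta-\eta\quad\text{and}\quad\mindex(M_i,B_s(a))\ge J .
\]
Every sufficiently small ball about $y$ is full for large $i$. So there are $t_i\to0$ with $B_{t_i}(y)$ full.

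Start from this ball. Whenever possible, replace the current ball $B_s(a)$ by a full ball of radius $s/2$ whose center is within $t_i^{-1/2}s$ of $a$. The centers move a total distance of at most $2t_i^{1/2}$. If the process stops, let $B_{s_i}(a_i)$ be the last ball. Otherwise let $s_i=0$, and let $a_i$ be the limit of the centers. In both cases $a_i\to y$ and $s_i\to0$.

For $s_i<r<R_0$ the ball $B_r(a_i)$ contains a full ball, so $A_{R_0,r}(a_i)$ has index $0$ by superadditivity. Also $\theta_{M_i}(a_i,r)\ge\Theta-2\eta$ by \eqref{eq:up}; when $s_i=0$, apply \eqref{eq:up} at the successive centers and pass to the limit. Thus \eqref{eq:pinch} holds. Theorem \ref{thm:neck} provides $\bC$, $m$ and the cone regions, with $\rho_i=Ls_i$. It also shows that $\Theta\in\cD$. Along a subsequence, either all $s_i$ vanish or none do.

If $s_i=0$, then near $a_i$ the hypersurface $M_i$ consists of $m$ disjoint ordered graphs which satisfy the hypotheses of Lemma \ref{lem:max}. So $m=1$ and $\theta_\bC(0)=\Theta>1$. For large $i$ the point $a_i$ is singular, since $\theta_{M_i}(a_i)\ge\Theta-2\eta>1$ and $g_i(a_i)\to\geucl$. This is (a).

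If $s_i>0$, pass to a subsequence for which $(M_i-a_i)/s_i\to V''$ is admissible, with index function $J''$. By Lemma \ref{lem:adm}(3), each $x\in\spt V''$ has $\theta_{V''}(x)\le\Theta$ and $J''(x)\le J$. If both were equalities, then $B_{s_i/2}(a_i+s_ix)$ would be full for large $i$. Since $|x|<t_i^{-1/2}$ for large $i$, the process would not have stopped. So one inequality is strict, and $x$ has smaller rank than $y$ because $\Theta\in\cD$. Dilating by $1/L$ does not change ranks, and we obtain (b).
\end{proof}

\begin{remark}\label{rem:limits}
Let $i\to\infty$ in Proposition \ref{prop:bubble}. The graphs converge in $C^2$ on compact sets, so $V\llcorner A_{R/2,0}(y)$ is a $(\bC,m,\eps)$-cone region. By (F3) and Lemma \ref{lem:adm}(2), it contains no point of $Y$. Hence \emph{the closed set $Y$ is always discrete}. In case (b) we see in the same way that $V'\llcorner A_{\infty,1}$ is a $(\bC,m,\eps)$-cone region, and that the set $Y'$ of the rescaled sequence lies in $\overline{B_{1/8}}$.
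\end{remark}

Fix $\Lambda,I,\sigma,\beta$ as in Theorem \ref{thm:local}. To get one finite set $\cS$ for all sequences, we first restrict the models to a countable set. Say that a model $S^*$ \emph{can replace} a model $S$ if two conditions hold. First, their holes can be matched so that
\begin{equation}\label{eq:holes}
|y_\alpha-y^*_\alpha|<\beta r^*_\alpha,\qquad \tfrac12<r_\alpha/r^*_\alpha<1+\beta .
\end{equation}
Second, whenever $M_i\to S$ smoothly in $B_{1+\sigma}\setminus\{y_\alpha\}_\alpha$, the $M_i\cap B_1$ are $(S^*,\beta)$-smooth regions for large $i$.

\begin{lemma}\label{lem:count}
There is a countable set $\cS_\infty$ of $(\Lambda,\sigma,\beta)$-smooth models such that every $(\Lambda,\sigma,\beta)$-smooth model can be replaced by a member of $\cS_\infty$.
\end{lemma}

\begin{proof}
Sort the models into countably many classes, according to the number of holes and an integer bounding $|\II_S|$ in $B_2\setminus\bigcup_\alpha B_{r_\alpha/16}(y_\alpha)$. Give each class the topology of convergence of the varifolds $S$ and of the $y_\alpha,r_\alpha$. It is second countable. By Lindel\"of's theorem, it suffices to show that if $S^k\to S^*$ within a class, then $S^*$ can replace $S^k$ for large $k$.

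Certainly \eqref{eq:holes} holds for large $k$. By the curvature bound, on a fixed neighborhood of $\overline{B_1}\setminus\bigcup_\alpha B_{r^*_\alpha/4}(y^*_\alpha)$ the varifold $S^k$ is a sum of $m^*_j$ normal graphs over each $S^*_j$, and these tend to $0$ in $C^3$. Extend them to $S^*_j$ using a fixed cutoff function. For large $k$ their $C^2$ norms are less than $\beta\eps_{S^*}/2$. For such a $k$, if $M_i\to S^k$ smoothly, then the graph functions of $M_i$ over $S^*$ converge in $C^2$ to those of $S^k$. So their norms are eventually at most $\beta\eps_{S^*}$.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $S$ be a stationary integral varifold in $\R^8$ with $\theta_S(0,\infty)\le\Lambda$ which satisfies Definition \ref{def:model}(2). Let $M_i\to S\llcorner B_{1+\sigma}$ be admissible in $B_{1+\sigma}$, with $g=\geucl$ and $\sing S\subset Y\subset B_{1-3\sigma}$. Then there are $K$ and a finite $\cS\subset\cS_\infty$ such that, along a subsequence, every $M_i\cap B_1$ has a $(\Lambda,\beta,\cS,K)$-cone decomposition.
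\end{lemma}

\begin{proof}
We induct on the largest rank of a point of the finite set $Y=\{y_\alpha\}_\alpha$, taken to be $0$ if $Y$ is empty. Apply Proposition \ref{prop:bubble} at each $y_\alpha$, with $\eps\le\min\{\beta,\eps_0(\bC_\alpha)\}$. We obtain cone regions $M_i\cap A_{R_\alpha,\rho_{\alpha i}}(a_{\alpha i})$ over cones $\bC_\alpha$ with multiplicities $m_\alpha$, where $m_\alpha\theta_{\bC_\alpha}(0)=\theta_S(y_\alpha)\le\Lambda$. Choose $r_\alpha<R_\alpha/4$ so that the balls $B_{2r_\alpha}(y_\alpha)$ are disjoint and lie in $B_{1-3\sigma}$.

By Remark \ref{rem:limits}, $S$ is a sum of $m_\alpha$ ordered graphs over $y_\alpha+\bC_\alpha$ in $A_{R_\alpha/2,0}(y_\alpha)$. They coincide, by Lemma \ref{lem:max}. This gives Definition \ref{def:model}(3). For (1), group the components of $\spt S\setminus Y$ by their multiplicity, which is at most $\Lambda$. So $S$, with the holes $B_{r_\alpha}(y_\alpha)$, is a smooth model. Let $S^*\in\cS_\infty$ replace it.

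For large $i$, take as regions the $(S^*,\beta)$-smooth region $B_1$ and the cone regions $A_{r_\alpha,\rho_{\alpha i}}(a_{\alpha i})$. Since $a_{\alpha i}\to y_\alpha$, \eqref{eq:holes} shows that the outer balls of the latter fit the holes of $S^*$. In case (a) nothing more is needed at $y_\alpha$. In case (b), Remark \ref{rem:limits} and Lemma \ref{lem:adm}(3) show that $(M_i-a_{\alpha i})/\rho_{\alpha i}$ satisfies the hypotheses of the present lemma, with smaller ranks. By induction, along a subsequence, the $M_i\cap B_{\rho_{\alpha i}}(a_{\alpha i})$ have cone decompositions with a fixed finite set of models from $\cS_\infty$ and a bounded number of regions. Add these regions to the family.
\end{proof}

\begin{theorem}\label{thm:decomp}
There are $\delta$, $K$ and a finite set $\cS$ of $(\Lambda,\sigma,\beta)$-smooth models, depending only on $(\Lambda,I,\sigma,\beta)$, with the following property. If $M$, $g$ and $\bC\in\cC_\Lambda$ satisfy \eqref{eq:hyp}, then for some
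\[
r\in\{1-10\sigma k:\ k\in\N,\ 1\le k\le I+1\}
\]
the hypersurface $M\cap B_r$ has a $(\Lambda,\beta,\cS,K)$-cone decomposition. Moreover, in $A_{(1+\sigma)r,(1-2\sigma)r}$ it is regular, with $|\II|\le K$ and $|x^\perp|\le|x|/2$.
\end{theorem}

\begin{proof}
Suppose not. Enumerate $\cS_\infty$, and let $(M_i,g_i,\bC_i)$ be a counterexample for $\delta=1/i$, $K=i$, and $\cS$ the first $i$ models. Along a subsequence $M_i\to V$ is admissible in $B_1$ and, by Lemma \ref{lem:cones}(1), the $\bC_i$ converge to a multiple of some $\bC\in\cC$. Then $\spt V=\overline\bC\cap B_1$. By the constancy theorem $V=m[\bC]\llcorner B_1$, and $m\theta_\bC(0)\le\Lambda/\omega_7\le\Lambda$.

The set $Y\setminus\{0\}$ lies in $\cI$, so it has at most $I$ points. The shells $\{(1-3\sigma)r\le|x|\le(1+\sigma)r\}$ for the listed radii are disjoint subsets of $B_1\setminus\{0\}$, and there are more than $I$ of them. So one of them misses $Y$. For this $r$, apply Lemma \ref{lem:tree} to $M_i/r$ with $S=m[\bC]$. Infinitely many $M_i\cap B_r$ then have cone decompositions with a fixed $K$ and a fixed finite subset of $\cS_\infty$. The remaining assertions hold for large $i$ by smooth convergence to $\bC$ on the shell. This contradicts the choice of the $M_i$.
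\end{proof}

\section{Parameterization}\label{sec:param}

Let $\bC\in\cC$ have link $\Sigma$. For small $\tau=\tau(\bC)>0$, the formula
\[
x=s\big(\cos(\tau t)\,\omega+\sin(\tau t)\,\nu_\bC(\omega)\big),\qquad s>0,\quad\omega\in\Sigma,\quad|t|\le1,
\]
gives coordinates on a conical neighborhood of $\bC$. In the variables $(\log s,\omega,t)$ the Euclidean metric is comparable to $s^2$ times the product metric.

A \emph{thin multigraph} over $\bC$, in an annulus about $0$, is a finite union of graphs $t=b_j(s,\omega)$ with $|b_j|\le1/4$ and $s|\del_sb_j|+|\nabla_\omega b_j|\le1$. A $(\bC,m,\eps)$-cone region centered at $0$ is thin if $\eps$ is small.

A $C^2$ diffeomorphism of an annulus is \emph{$\bC$-vertical} if it has the form
\[
(s,\omega,t)\mapsto(s,\omega,h(s,\omega,t))
\]
and is the identity outside $\{|t|<3/4\}$. Such a map has $\del_th>0$. We use two constructions.

\emph{Gluing.} Let two $\bC$-vertical maps, given by $h^0$ and $h^1$, send the same thin multigraph $M$ onto the same thin multigraph $M'$. Both preserve the order of the sheets, so they agree on $M$. For any smooth $\chi(s)\in[0,1]$, the function
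\begin{equation}\label{eq:glue}
h=(1-\chi)h^0+\chi h^1
\end{equation}
has $\del_th>0$. It therefore defines another $\bC$-vertical map sending $M$ onto $M'$. Its derivative is bounded in terms of $\chi'$ and the derivatives of $h^0$ and $h^1$.

\emph{Sheet maps.} Consider an interval bundle with fiber coordinate $t\in[-1,1]$, defined locally up to sign. Let $M$ consist locally of $C^2$ graphs $t=b_j(p)$, $1\le j\le m$, with $|b_j|\le1/4$ and $b_{j+1}-b_j\ge\kappa$, for some constant $\kappa\in(0,1/4]$. With $h_\kappa$ and $t_1,\dots,t_m$ from Lemma \ref{lem:function}, put
\[
\Psi(p,t)=\big(p,h_\kappa(b(p),t)\big).
\]
This does not depend on the sign of $t$. It is a $C^2$ diffeomorphism, equal to the identity for $|t|\ge3/4$, which sends the fixed hypersurface $\bigcup_j\{t=t_j\}$ onto $M$. In the product metric,
\begin{equation}\label{eq:sheet}
|D\Psi|\le c(m)\big(1+\sup|Db|\big),\qquad |D\Psi^{-1}|\le c(m)\,\kappa^{-1}\big(1+\sup|Db|\big).
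\end{equation}
The first bound does not involve the distance between the sheets.

\begin{theorem}\label{thm:param}
Let $M_i\to V$ be admissible in $U$. Let $\Omega$ be either a closed manifold $N=U$, or a ball $\overline{B_r}\subset U\subset\R^8$ whose boundary misses $Y$ and is transverse to $\spt V$.

Along a subsequence there are bi-Lipschitz maps $\phi_i$ of $\Omega$ onto itself, with $\sup_i\Lip(\phi_i)<\infty$, which send $\overline{M_1}\cap\Omega$ onto $\overline{M_i}\cap\Omega$ and $\sing M_1\cap\Omega$ onto $\sing M_i\cap\Omega$, and are $C^2$ diffeomorphisms away from these singular sets.

When $\Omega$ is a ball, $|\phi_i(x)|=|x|$ on a collar of $\del B_r$ which is independent of $i$. If $\spt V$ is a thin multigraph over a cone $\bC$ near $\del B_r$, the $\phi_i$ can be taken $\bC$-vertical on the collar.
\end{theorem}

\begin{proof}
The conclusion survives passage to a further subsequence with first index $i_1$, on replacing $\phi_i$ by $\phi_i\circ\phi_{i_1}^{-1}$. So we may make all our finitely many extractions first, and fix $M_1$ afterwards. We induct on the largest rank of a point of the finite set $Y\cap\Omega$, taken to be $0$ if this set is empty.

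Apply Proposition \ref{prop:bubble} at each $y\in Y\cap\Omega$, with $\eps$ so small that the cone regions are thin. We describe the construction near one such point, in coordinates with $y=0$. Choose $R$ so small that $M_i\cap A_{5R,\rho_i}(a_i)$ is a cone region over $\bC$, and that the balls $\overline{B_{6R}}$ about the various $y$ are disjoint and lie in the interior of $\Omega$.

There are diffeomorphisms $T_i$ of $\Omega$, supported in these balls and converging smoothly to the identity, with $T_i(x)=x+a_i$ on $B_{5R}$. Replacing $M_i$ by $T_i^{-1}(M_i)$, we may assume $a_i=0$. This preserves the smooth convergence away from $Y$, the cone regions, and the rescaled sequences in $\overline{B_1}$, which is all we use. We may also assume $\rho_i\le\rho_1<R$.

\textbf{Step 1.} \emph{Outside the necks.}

Let $\Omega_0$ be $\Omega$ with the balls $B_R$ removed. Then $P=\spt V\cap\Omega_0$ is a compact embedded hypersurface. Choose a smooth line field near $P$, transverse to $P$, as follows. On each shell $\{R\le|x|\le4R\}$ it is tangent to the $t$-lines of the corresponding cone. Near $\del B_r$ it is tangent to the spheres about $0$, and to the $t$-lines if a cone is given there. Such a field exists by a partition of unity, since the vectors pointing to a given side of $P$ form a convex set.

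Short integral curves, parameterized proportionally to arclength, make a narrow neighborhood of $P$ in $\Omega_0$ into an interval bundle over $P$. By smooth convergence, for large $i$ the set $M_i\cap\Omega_0$ consists locally of disjoint graphs in this bundle. They tend to $0$ in $C^1$, and their number is the multiplicity of $V$. By compactness their gaps are at least some $\kappa_i>0$. Let $\Psi_i^{\rm out}$ be the sheet map, extended by the identity, and set
\[
\phi_i^{\rm out}=\Psi^{\rm out}_i\circ(\Psi^{\rm out}_1)^{-1}.
\]
This $C^2$ diffeomorphism of $\Omega_0$ sends $M_1$ onto $M_i$. By \eqref{eq:sheet} its derivative is bounded independently of $i$. It is $\bC$-vertical on $A_{4R,R}$, and it behaves as required near $\del B_r$. If $Y\cap\Omega$ is empty we are done.

\textbf{Step 2.} \emph{On a neck.}

Let $\Psi_i$ be the sheet map of the thin multigraph $M_i\cap A_{4R,\rho_i/2}$, in the coordinates $(\log s,\omega,t)$, extended by the identity. A constant $\kappa_i>0$ exists in case (b) by compactness, and in case (a) because $m=1$. Since $\Psi_i$ preserves $s$, \eqref{eq:sheet} gives the Euclidean bounds $|D\Psi_i|\le c$ and $|D\Psi_i^{-1}|\le c/\kappa_i$.

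In case (a) let $F_i$ be the identity. In case (b) let $\lambda_i=\rho_i/\rho_1\le1$, and put
\[
F_i(x)=\big(\lambda_i+(1-\lambda_i)\zeta(|x|)\big)\,x ,
\]
where $\zeta$ is smooth and nondecreasing, $\zeta=0$ on $[0,\rho_1]$, and $\zeta=1$ on $[R,\infty)$. Then $F_i$ is a diffeomorphism with $|DF_i|\le c$, and it preserves each cone $\{t=t_j\}$. Hence
\[
\phi_i^{\rm neck}=\Psi_i\circ F_i\circ\Psi_1^{-1}:\ A_{4R,\rho_1/2}\to A_{4R,\rho_i/2}
\]
sends $M_1$ onto $M_i$, with derivative bounded independently of $i$. It is $\bC$-vertical on $A_{4R,R}$. We pass from $\phi_i^{\rm neck}$ to $\phi_i^{\rm out}$ across $A_{3R,2R}$ using \eqref{eq:glue}.

In case (a) the map preserves $|x|$ near $0$, so it extends continuously by fixing $0$. This point is singular for every $M_i$, and the construction at $y$ is complete.

\textbf{Step 3.} \emph{Inside a neck, in case} (b).

By Remark \ref{rem:limits}, near $\del B_1$ the limit of $M_i/\rho_i$ is a thin multigraph over $\bC$ and $Y'$ is empty. The ranks are smaller. So induction gives maps $\phi'_i$ of $\overline{B_1}$, sending $\overline{M_1}/\rho_1$ onto $\overline{M_i}/\rho_i$, which are $\bC$-vertical on a fixed collar. On a fixed collar of $\del B_{\rho_1}$ in $\overline{B_{\rho_1}}$, the two maps
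\[
x\mapsto\rho_1\phi'_i(x/\rho_1),\qquad x\mapsto\lambda_i^{-1}\phi_i^{\rm neck}(x)=\lambda_i^{-1}\Psi_i\big(\lambda_i\Psi_1^{-1}(x)\big)
\]
are $\bC$-vertical, have uniformly bounded derivatives, and send $M_1$ onto $\lambda_i^{-1}M_i$. Glue them by \eqref{eq:glue}, keeping the first on the inside and the second on the outside. Multiplying by $\lambda_i\le1$ gives a map $\overline{B_{\rho_1}}\to\overline{B_{\rho_i}}$ which agrees with $\phi_i^{\rm neck}$ near the boundary.

The pieces form a homeomorphism $\phi_i$ of $\Omega$ which matches the hypersurfaces and their finite singular sets, and is a $C^2$ diffeomorphism away from the latter. There $|D\phi_i|$ is bounded independently of $i$, and $|D\phi_i^{-1}|$ is bounded for each $i$. Integrating along paths gives the Lipschitz bounds.
\end{proof}

\section{Global finiteness}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Suppose the theorem fails. We can then choose $(M_i,g_i)\in\cF$ one at a time, so that for no $k<i$ is there a map of the stated kind from $M_k$ to $M_i$ with Lipschitz constant at most $i$. By Arzel\`a--Ascoli and Lemma \ref{lem:adm}(1), a subsequence is admissible in $N$. Theorem \ref{thm:param} gives such maps, with bounded Lipschitz constants, from one $M_k$ to infinitely many later $M_i$. This is a contradiction.
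\end{proof}

\section{Proof of Theorem \ref{thm:local}}

Take $\delta$, $K$ and $\cS$ from Theorem \ref{thm:decomp}. That theorem allows only finitely many radii, all in $(1-200\sigma(I+1),1)$. So along a subsequence one radius $r$ serves for every $M_i$. This proves the first assertion.

Pass to an admissible subsequence $M_i\to V$ in $B_1$. The convergence in (4) is Lemma \ref{lem:adm}(2), and $\sing V$ is discrete by Remark \ref{rem:limits}. Let $M'_j$ be the part of $\reg V$ where the multiplicity is $j$. It is open and closed in $\reg V$, and it is stationary across $\sing V$ by the usual cutoff argument. So $M'_j\in\cM_7(B_1,g)$ and $V=\sum_jj[M'_j]_g$. By monotonicity the multiplicity is bounded on compact sets. This proves (4).

In $A_{(1+\sigma)r,(1-2\sigma)r}$ the $M_i$ are regular, with $|\II|\le K$ and $|x^\perp|\le|x|/2$. By (F3) this annulus misses $Y$, and $\spt V$ is transverse to $\del B_r$. Theorem \ref{thm:param} with $\Omega=\overline{B_r}$ now gives (1), (2) and (3).

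By Arzel\`a--Ascoli, a subsequence of the $\phi_i$ converges in every $C^\alpha$, $\alpha<1$, to a Lipschitz map $\phi_\infty$. For all $r'<r$ close to $r$, each $\phi_i$ maps the compact set $\overline{M_1}\cap\overline{B_{r'}}$ onto $\overline{M_i}\cap\overline{B_{r'}}$, and preserves $\overline{B_{r'}}$. Hence $\phi_\infty(B_r)\subset B_r$. Since $\overline{M_i}\to\spt V$ in the local Hausdorff sense,
\[
\spt V\cap B_{r'}\ \subset\ \phi_\infty(\overline{M_1}\cap\overline{B_{r'}})\ \subset\ \spt V\cap\overline{B_{r'}} .
\]
Letting $r'\uparrow r$ proves (5). \qed

\section{Appendix: a function}

\begin{lemma}\label{lem:function}
For each $m\in\N$ there are numbers $t_1<\dots<t_m$ in $(-\frac14,\frac14)$ with $t_{m+1-j}=-t_j$, and for each $\kappa\in(0,\frac14]$ a smooth function $h=h_\kappa:\R^m\times\R\to\R$, with the following properties. If $|b_j|\le\frac14$ and $b_{j+1}-b_j\ge\kappa$ for all $j$, then
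\[
h(b,t_j)=b_j,\qquad h(b,t)=t\ \text{ for }|t|\ge\tfrac34,\qquad \kappa\le\del_th\le c(m),\qquad|\del_{b_j}h|\le1 .
\]
Moreover $h\big((-b_m,\dots,-b_1),-t\big)=-h(b,t)$.
\end{lemma}

\begin{proof}
Choose any symmetric $t_j$. Let
\[
\Delta_0=(-\tfrac34,-\tfrac12),\qquad \Delta_j=(t_j,t_{j+1})\quad(1\le j<m),\qquad \Delta_m=(\tfrac12,\tfrac34).
\]
Choose smooth nondecreasing functions $\chi_j$ which rise from $0$ to $1$ within $\Delta_j$, such that $\chi_{m-j}(-t)=1-\chi_j(t)$. Put $\ell_0=\ell_{m+1}=t$ and $\ell_j=b_j+\kappa(t-t_j)$ for $1\le j\le m$, and define
\[
h=\ell_0+\sum_{j=0}^m\chi_j\,(\ell_{j+1}-\ell_j).
\]
On $\Delta_j$ we have $h=(1-\chi_j)\ell_j+\chi_j\ell_{j+1}$, and elsewhere $h$ equals one of the $\ell_j$.

We claim that $0\le\ell_{j+1}-\ell_j\le2$ on $\Delta_j$. The upper bound is clear. For $1\le j<m$ the difference equals $b_{j+1}-b_j-\kappa(t_{j+1}-t_j)\ge0$. On $\Delta_0$ we have $\ell_1\ge-\frac14-\kappa\ge t$, and $\Delta_m$ is symmetric. This proves the claim.

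So on $\Delta_j$ the derivative $\del_th$ is a convex combination of $\kappa$ and $1$, plus the bounded nonnegative term $\chi_j'(\ell_{j+1}-\ell_j)$. The other properties can be read off from the formula.
\end{proof}

\end{document}
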